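\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Overcomplete Tensor Decomposition\\ with Three Slices or More}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a uniqueness theorem for tensors of order 3 and derive from it a decomposition algorithm that runs in polynomial time for every fixed number $p$ of slices. In format $n\times n\times 3$ it decomposes generic tensors up to rank $(5n-2)/4$. This solves an open problem of Koiran. In format $n\times n\times 4$ it handles every rank $r<3n/2$, where the best previous bound was Koiran's $4n/3$. For every even $p\geq4$ it reaches rank $(2-2/p)n-p/2+1$, whereas the guarantee of Kothari, Moitra and Wein is $(2-8/p)n-p^3/4$ and requires $p\geq18$. The coefficient of $n$ is therefore improved for every $p\geq3$, although it remains below 2. The results extend to rectangular formats and hold over every infinite field.

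The algorithm obtains equations for the rank one terms from kernels of Koszul flattenings. With four slices or more, we pool the equations coming from many projections of the tensor. With three slices, we prolong them to a high degree.
\end{abstract}

\section{Introduction}

Let $K$ be a field. A decomposition of a tensor $T\in K^m\otimes K^n\otimes K^p$ is an expression
\begin{equation}\label{eq:decomp}
T=\sum_{i=1}^r u_i\otimes v_i\otimes w_i ,
\end{equation}
and $\rk(T)$ is the least possible number of terms. We say that $T$ has format $m\times n\times p$, and we think of it as a list of $p$ matrices, its \emph{slices}. The decomposition is \emph{essentially unique} if every decomposition with $r$ terms consists of the same rank one tensors. This paper is about conditions that guarantee uniqueness and also allow the terms to be found efficiently.

Suppose that $m=n$. For $r\leq n$, simultaneous diagonalization decomposes generic tensors~\cite{harshman,LRA}. The first polynomial time algorithm to pass $n$ by a constant factor is due to Koiran~\cite{koiran}. It applies when $p\geq4$ and $r\leq 4n/3$, and his paper leaves the case $p=3$ open, even for $r=1.01n$. Kothari, Moitra and Wein~\cite{KMW} then reached $(2-\epsilon)n$ for a large enough number of slices. We settle the case $p=3$ and enlarge the range for each $p\geq4$.

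\subsection{Uniqueness theorem}

We begin with a special case that can be stated in terms of the cross product of $K^3$. For a linear map $\pi:K^p\to K^3$ and a $3\times n$ matrix $Y$, set
\[
F_\pi(Y)=\sum_{i=1}^r u_i\otimes(\pi w_i\times Yv_i).
\]
The linear map $F_\pi$ depends only on $T$ and $\pi$. It is the map behind Strassen's lower bound~\cite{strassen}, applied to three linear combinations of the slices. Given a nonempty list $\Pi$ of maps $\pi$, let $L\subseteq K^n\otimes K^p$ be the common kernel of the linear maps $v\otimes w\mapsto \pi w\times Yv$, for $\pi\in\Pi$ and $Y\in\ker F_\pi$.

\begin{theorem}[simple form of the uniqueness theorem]\label{th:simple}
Suppose that the tensor~\eqref{eq:decomp} and the list $\Pi$ have these three properties:
\begin{enumerate}
\item No two of the $w_i$ are linearly dependent.
\item $\rk F_\pi=2r$ for every $\pi\in\Pi$.
\item The elements of $L\otimes K^p$ that are symmetric in their last two indices form a space of dimension $r$.
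\end{enumerate}
Then $T$ has rank $r$ and~\eqref{eq:decomp} is essentially unique.
\end{theorem}

Properties 2 and 3 can be tested on $T$ by linear algebra. The general version (Theorem~\ref{th:unique}) allows higher exterior powers in property 2 and symmetric tensors of higher order in property 3.

\medskip\noindent\textbf{Genericity.} Over an infinite field, a property holds \emph{generically} if it holds whenever the coordinates of the $u_i,v_i,w_i$ lie outside the zero set of some nonzero polynomial. Most of our work goes into showing that the hypotheses of the uniqueness theorem hold generically in a large range of ranks. For instance, those of Theorem~\ref{th:simple} do so in format $n\times n\times4$ for all $r<3n/2$.

\subsection{Decomposition algorithm}

For square slices, our main result is the following.

\begin{theorem}\label{th:main}
Let $K$ be infinite and let $T$ be a tensor of format $n\times n\times p$ given by~\eqref{eq:decomp} with generic $u_i,v_i,w_i$. Assume that one of these conditions holds:
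\begin{itemize}
\item[(i)] $p=3$ and $n<r\leq(5n-2)/4$;
\item[(ii)] $p\geq 2k$ and $r\leq n+(k-1)\lfloor (n-1)/k\rfloor$, for some integer $k\geq2$.
\end{itemize}
Then $T$ has rank $r$ and~\eqref{eq:decomp} is essentially unique. It can be computed from $T$ in deterministic polynomial time in case (i), and in randomized time polynomial in $n$, $p$ and $2^k$ in case (ii).
\end{theorem}

The ranges for rectangular slices are given in Theorem~\ref{th:generic}. The table compares Theorem~\ref{th:main} with the best previous guarantees that we know of, omitting additive terms that do not depend on $n$.

\begin{center}
\begin{tabular}{l|ll|l}
number of slices & \multicolumn{2}{l|}{previous bound} & Theorem~\ref{th:main}\\ \hline
$3$ & $n$ & \cite{harshman,LRA} & $5n/4$\\
$4$ or $5$ & $4n/3$ & \cite{koiran} & $3n/2$\\
$6$ or $7$ & $4n/3$ & \cite{koiran} & $5n/3$\\
$18$ & $14n/9$ & \cite{KMW} & $17n/9$\\
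$p\geq18$ & $(2-8/p)n$ & \cite[Theorem 2.8]{KMW} & $(2-1/\lfloor p/2\rfloor)n$
\end{tabular}
\end{center}

Sivan~\cite{sivan} recently gave a polynomial time algorithm under Kruskal's condition~\cite{kruskal} and under its generalization by Lovitz and Petrov. In format $n\times n\times p$ both conditions require $r\leq n+p/2-1$, so they do not change the table. They have the advantage of covering many explicitly described nongeneric tensors.

We do not go beyond rank $2n$, even for $p=n$. Lovitz~\cite{lovitz} proved that the method of linear flattenings cannot certify a rank above $2n-1$ in that format, and our uniqueness theorem relies on such a certificate.

\subsection{Our approach: moving the projection}

Koszul flattenings were introduced by Landsberg and Ottaviani~\cite{LO} to prove lower bounds. Oeding and Ottaviani~\cite{OO} observed, for symmetric tensors, that the kernel of such a flattening provides equations for the terms of a decomposition. Hauenstein, Oeding, Ottaviani and Sommese~\cite{HOOS} applied this idea to small ordinary formats such as $3\times4\times5$. Persu~\cite{persu} showed that Strassen's map detects the rank of generic tensors up to $3n/2$, and proposed a conjectural decomposition algorithm. The algorithm of~\cite{KMW} extracts a space spanned by rank one matrices from Koszul flattenings of a fixed set of slices, and finds these matrices with the method of~\cite{JLV}. We follow the same general plan. Our last step, which prolongs linear equations and then solves an eigenvalue problem, is standard in polynomial system solving; see~\cite{TV} for its use in tensor decomposition.

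The difficulty is that the kernel shrinks as $r$ grows. When $m=n$ and $r=(3n-1)/2$, the kernel of $F_\pi$ is a line. It yields at most three linear equations for the span of the $v_i\otimes w_i$, and we need $np-r$ of them. Our main new observation is that one spare slice is enough to supply the others: the kernel moves with $\pi$, and the equations obtained from all the $\pi$ cut out the span exactly. To prove this we construct an example made of small blocks. As a rational function of $\pi$, a kernel vector has a separate pole for each block, and the residue at that pole gives the equations of the block.

With three slices there is no spare slice and the linear equations are too few. We multiply them by all monomials of degree $n-1$, and analyze the resulting system through the linear relations among the $v_i$ (Gale duality).

\subsection{Complexity of the algorithm}

We use the model of~\cite{koiran,KMW}, in which field operations, equality tests and matrix diagonalization are elementary steps. Only one matrix is diagonalized, and its eigenvalues are distinct elements of $K$. When the $u_i,v_i,w_i$ are rational, the algorithm also runs in polynomial time in the bit model. We do not study numerical stability.

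\subsection{Organization of the paper}

Section~\ref{sec:prelim} recalls Koszul flattenings. The general uniqueness theorem is proved in Section~\ref{sec:unique} and made algorithmic in Section~\ref{sec:algo}. Section~\ref{sec:generic} contains the two constructions that establish genericity. Section~\ref{sec:limits} shows that our ranges are close to the limits of the method and lists open problems. The field is arbitrary in Theorems~\ref{th:simple} and~\ref{th:unique}, and infinite in all statements about algorithms or genericity.

\section{Preliminaries}\label{sec:prelim}

Fix integers $a,b\geq2$ and put
\[
q=a+b-1,\qquad \rho=\binom{q-1}{a-1},\qquad \Lambda^j=\Lambda^jK^q .
\]
Standard basis vectors are denoted by $e_1,e_2,\dots$, and $[q]=\{1,\dots,q\}$. Given vectors $\omega_1,\dots,\omega_q$ and $S\subseteq[q]$, we write $\omega_S$ for the wedge product of the $\omega_l$ with $l\in S$, in increasing order. If the $\omega_l$ form a basis of $K^q$, then the $\omega_S$ with $|S|=j$ form a basis of $\Lambda^j$. In particular, $\dim(\omega\wedge\Lambda^{a-1})=\rho$ for every nonzero $\omega\in K^q$.

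For linear maps $\pi:K^p\to K^q$ and $Y:K^n\to\Lambda^{a-1}$, define the linear map
\[
\pi\wedge Y:K^n\otimes K^p\to\Lambda^a,\qquad v\otimes w\mapsto \pi w\wedge Yv .
\]
The \emph{Koszul flattening} of $T$ along $\pi$ is the linear map
\[
F_\pi:\ Y\longmapsto(\id\otimes(\pi\wedge Y))(T)=\sum_{i=1}^r u_i\otimes(\pi w_i\wedge Yv_i).
\]
Its matrix has $m\binom qa$ rows and $n\binom q{a-1}$ columns, and can be written down from $T$ and $\pi$. Every decomposition~\eqref{eq:decomp} gives a factorization $F_\pi=G_\pi H_\pi$ through the space $\bigoplus_{i=1}^r(\pi w_i\wedge\Lambda^{a-1})$, where
\begin{equation}\label{eq:factor}
H_\pi(Y)=(\pi w_i\wedge Yv_i)_{i\leq r},\qquad G_\pi(\theta_1,\dots,\theta_r)=\sum_{i=1}^r u_i\otimes\theta_i .
\end{equation}
The next lemma is standard~\cite{LO,OO}.

\begin{lemma}\label{lem:kernel}
For any decomposition~\eqref{eq:decomp} we have $\rk F_\pi\leq r\rho$. If equality holds, then $\rk(T)=r$, the $v_i\otimes w_i$ are linearly independent, and $\ker F_\pi=\ker H_\pi$.
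\end{lemma}

\begin{proof}
The middle space of the factorization has dimension at most $r\rho$, which gives the inequality. If equality holds, $G_\pi$ is injective and the two kernels agree. The inequality applied to any other decomposition shows that $\rk(T)=r$. A linear relation among the $v_i\otimes w_i$ would allow one term of~\eqref{eq:decomp} to be absorbed into the others, so there is none.
\end{proof}

We will also need a criterion for the injectivity of maps like $G_\pi$. Closely related statements appear in~\cite{KMW}, and the block used in the proof appears in~\cite[Section 3]{lovitz}.

\begin{lemma}\label{lem:direct}
Let $1\leq c\leq t$ and $r\leq N+(t-c)\lfloor N/c\rfloor$. For generic $y_1,\dots,y_r\in K^N$ and $z_1,\dots,z_r\in K^t$, the subspaces $y_i\otimes(z_i\wedge\Lambda^{c-1}K^t)$ have dimension $\binom{t-1}{c-1}$ and their sum is direct.
\end{lemma}

\begin{proof}
The claim is that the map $(\theta_i)\mapsto\sum_i y_i\otimes(z_i\wedge\theta_i)$ attains the upper bound $r\binom{t-1}{c-1}$ on its rank. It is enough to give one example, and to do so for the largest $r$.

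Split $K^N$ into $\lfloor N/c\rfloor$ subspaces of dimension $c$ and some lines. For each line, take one pair of nonzero vectors $(y,z)$ with $y$ on the line. For each subspace of dimension $c$, take $t$ pairs $(g_l,e_l)$, where any $c$ of the $g_l$ form a basis of the subspace. This gives the required number of pairs, and we only have to check directness within one block. Suppose that $\sum_l g_l\otimes\sum_{J\ni l}\alpha_{l,J}e_J=0$, where $J$ ranges over sets of size $c$. The coefficient of $e_J$ is $\sum_{l\in J}\alpha_{l,J}g_l$, so all the $\alpha_{l,J}$ vanish.
\end{proof}

\section{The uniqueness theorem}\label{sec:unique}

\subsection{Statement}

Let $\Pi$ be a nonempty finite list of linear maps $K^p\to K^q$, and set
\[
L=\{X\in K^n\otimes K^p:\ (\pi\wedge Y)(X)=0\text{ for all }\pi\in\Pi\text{ and }Y\in\ker F_\pi\}.
\]
Let $\PP_d$ be the space of homogeneous polynomials of degree $d$ in $x_1,\dots,x_p$. For $d\geq1$, a linear map $X:\PP_d\to K^n$ and $P\in\PP_{d-1}$, put
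\[
X_P=\sum_{k=1}^pX(x_kP)\otimes e_k\in K^n\otimes K^p .
\]
The \emph{prolongation} of $L$ to degree $d$ is
\[
L_d=\{X:\PP_d\to K^n\text{ linear}:\ X_P\in L\text{ for all }P\in\PP_{d-1}\}.
\]
Thus $L_1$ is a copy of $L$, and $L_2$ is a copy of the space of elements of $L\otimes K^p$ that are symmetric in their last two indices.

\begin{theorem}\label{th:unique}
Let $T$ be given by~\eqref{eq:decomp} and let $d\geq2$. Assume the following:
\begin{enumerate}
\item No two of the $w_i$ are linearly dependent.
\item $\rk F_\pi=r\rho$ for every $\pi\in\Pi$.
\item $\dim L_d=r$.
\end{enumerate}
Then $T$ has rank $r$ and~\eqref{eq:decomp} is essentially unique.
\end{theorem}

Theorem~\ref{th:simple} is the case $a=b=d=2$. From now on, ``hypothesis 1, 2 or 3'' refers to Theorem~\ref{th:unique}.

\subsection{Proof of the uniqueness theorem}\label{sec:proof}

Let $E^d_{v,w}:\PP_d\to K^n$ be the map $P\mapsto P(w)v$, and write $E_i^d=E^d_{v_i,w_i}$. For $P\in\PP_{d-1}$ we have
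\begin{equation}\label{eq:eval}
(E^d_{v,w})_P=P(w)\,v\otimes w .
\end{equation}

\begin{lemma}\label{lem:eval}
Under hypothesis 2, the maps $E_1^d,\dots,E_r^d$ are linearly independent elements of $L_d$, for every $d\geq1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}, the $v_i\otimes w_i$ are linearly independent elements of $L$. Hence $E_i^d\in L_d$ by~\eqref{eq:eval}. If $\sum_ic_iE_i^d=0$, then~\eqref{eq:eval} gives $c_iP(w_i)=0$ for all $i$ and all $P\in\PP_{d-1}$. As $w_i\neq0$, this forces $c_i=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
Lemma~\ref{lem:kernel} gives $\rk(T)=r$, and Lemma~\ref{lem:eval} shows that the $E_i^d$ form a basis of $L_d$.

We claim that every nonzero $v\otimes w\in L$ is a multiple of some $v_i\otimes w_i$. By~\eqref{eq:eval} we have $E^d_{v,w}\in L_d$, so $E^d_{v,w}=\sum_ic_iE_i^d$. Let $\ell$ be a linear form with $\ell(w)=0$. Evaluating on the multiples of $\ell$, we obtain $\sum_ic_i\ell(w_i)E_i^{d-1}=0$. By Lemma~\ref{lem:eval}, $c_i\ell(w_i)=0$ for all $i$. Since this holds for every such $\ell$, the vector $w_i$ is proportional to $w$ whenever $c_i\neq0$. By hypothesis 1 exactly one $c_i$ is nonzero, and the claim follows.

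Now let $T=\sum_{i=1}^ru_i'\otimes v_i'\otimes w_i'$ be any decomposition with $r$ terms. Lemma~\ref{lem:kernel} applies to it as well, so the $v_i'\otimes w_i'$ are linearly independent elements of $L$. By the claim, we may reorder and rescale so that $v_i'\otimes w_i'=v_i\otimes w_i$. The independence of these matrices then gives $u_i'=u_i$.
\end{proof}

\subsection{The hypotheses are open}

The following lemma serves both for the random choice of $\Pi$ and for genericity. We call \emph{parameters} the coordinates of the $u_i,v_i,w_i$ together with the entries of the maps in $\Pi$.

\begin{lemma}\label{lem:open}
Fix $d\geq1$ and suppose that hypotheses 2 and 3 hold for one value of the parameters. Then there is a polynomial $\Psi$ in the parameters, nonzero at that value, such that they hold wherever $\Psi\neq0$. Its degree in the entries of $\Pi$ is at most $2\,|\Pi|\,n\,4^q\dim\PP_{d-1}$.
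\end{lemma}

\begin{proof}
A linear map vanishes on $\ker F_\pi$ if and only if it factors through $F_\pi$. So $X\in L_d$ if and only if, for each $\pi\in\Pi$ and each monomial $P$ of degree $d-1$, there is a linear map $Z_{\pi,P}:K^m\otimes\Lambda^a\to\Lambda^a$ with
\[
(\pi\wedge Y)(X_P)=Z_{\pi,P}(F_\pi(Y))\quad\text{for all }Y .
\]
This is a homogeneous linear system in $X$ and the $Z_{\pi,P}$, with at most $|\Pi|\,n\,4^q\dim\PP_{d-1}$ equations. Its coefficients are polynomials in the parameters and are linear in $\Pi$. Its solution space has dimension $\dim L_d+\kappa$, where $\kappa$ is the dimension of the space of solutions with $X=0$. The number $\kappa$ depends only on the ranks of the $F_\pi$.

At the given value of the parameters, choose a nonzero minor of largest size in this system and in each $F_\pi$. Let $\Psi$ be the product of these minors. Wherever $\Psi\neq0$, each $F_\pi$ has rank exactly $r\rho$ by Lemma~\ref{lem:kernel}, so $\kappa$ is unchanged. The solution space is no larger than before, hence $\dim L_d\leq r$. Equality follows from Lemma~\ref{lem:eval}.
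\end{proof}

\section{Decomposition algorithms}\label{sec:algo}

\subsection{A given list of projections}

For $\ell\in\PP_1$ and $X\in L_d$, let $C_\ell X:\PP_{d-1}\to K^n$ be the map $P\mapsto X(\ell P)$. For $t\in K$, let $\ell_t=x_1+tx_2+\dots+t^{p-1}x_p$. The algorithm takes as input $T$, the integers $r,a,b,d$ and the list $\Pi$. It uses an arbitrary set $A\subseteq K$ of size $r^2p$.

\begin{enumerate}
\item Compute bases of the spaces $\ker F_\pi$, then of $L$, then of $L_d$.
\item Find $\mu\in\{\ell_t:t\in A\}$ such that $C_\mu$ is injective on $L_d$.
\item Find $\lambda\in\{\ell_t:t\in A\}$ such that the endomorphism $M$ of $L_d$ defined by $C_\mu M=C_\lambda$ has $r$ distinct eigenvalues. Compute a basis $X^{(1)},\dots,X^{(r)}$ of eigenvectors.
\item Factor each matrix $(X^{(i)})_{\mu^{d-1}}$ as $v_i'\otimes w_i'$.
\item Solve the linear system $T=\sum_iu_i'\otimes v_i'\otimes w_i'$ for the $u_i'$, and return this decomposition.
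\end{enumerate}

\begin{theorem}\label{th:algo}
Under the hypotheses of Theorem~\ref{th:unique}, this deterministic algorithm returns the terms of~\eqref{eq:decomp} in time polynomial in $m$, $n$, $p$, $2^q$, $|\Pi|$, $d$ and $\dim\PP_d$. For $K=\mathbb Q$, its bit complexity is polynomial in these quantities and the bit size of the input.
\end{theorem}

\begin{proof}
The $E_i^d$ form a basis of $L_d$, the $E_i^{d-1}$ are linearly independent, and $C_\ell E_i^d=\ell(w_i)E_i^{d-1}$. Therefore $C_\mu$ is injective exactly when no $\mu(w_i)$ vanishes. In that case $M$ is well defined, and $E_i^d$ is an eigenvector with eigenvalue $\lambda(w_i)/\mu(w_i)$. The eigenvalues are distinct when $\lambda$ vanishes on none of the vectors $w_i/\mu(w_i)-w_j/\mu(w_j)$ with $i<j$. These vectors are nonzero by hypothesis 1.

A nonzero vector is annihilated by $\ell_t$ for at most $p-1$ values of $t$, so both searches succeed. The test in step 3 is the nonvanishing of a discriminant. Up to order and scaling we then have $X^{(i)}=E_i^d$, and by~\eqref{eq:eval} step 4 finds the $v_i\otimes w_i$ up to scaling. They are linearly independent, so the system in step 5 has exactly one solution.

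Apart from one diagonalization, the algorithm consists of a bounded number of stages of linear algebra on matrices of polynomial size (note that $r\leq np$). Over $\mathbb Q$ we take $A=[r^2p]$. The eigenvalues are then rational roots of a rational polynomial, and these can be found in polynomial time.
\end{proof}

\subsection{Random projections}

\begin{theorem}\label{th:random}
Suppose that $T$ satisfies the hypotheses of Theorem~\ref{th:unique} with $d=2$ for some list $\Pi$. Draw $np$ maps $K^p\to K^q$, with entries chosen independently and uniformly from a subset of $K$ of size $6n^2p^24^q$. With probability at least $2/3$, the hypotheses hold for this new list.
\end{theorem}

\begin{proof}
The space $L$ is an intersection of subspaces of $K^n\otimes K^p$, one for each $\pi\in\Pi$, and $L_2$ depends only on $L$. At most $np$ of these subspaces are needed to obtain the intersection. After deleting or repeating maps, we may thus assume that $|\Pi|=np$. Apply Lemma~\ref{lem:open} and fix the $u_i,v_i,w_i$. We obtain a nonzero polynomial in the entries of $\Pi$, of degree at most $2n^2p^24^q$. The Schwartz--Zippel lemma~\cite{schwartz,zippel} completes the proof.
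\end{proof}

An unlucky draw is detected in step 1, where hypotheses 2 and 3 can be checked.

\section{Genericity theorem}\label{sec:generic}

\begin{theorem}\label{th:generic}
Consider tensors~\eqref{eq:decomp} of format $m\times n\times p$.
\begin{itemize}
\item[(A)] Suppose that $p\geq a+b$ and
\[
r\leq\min\Bigl\{m+(b-1)\Bigl\lfloor\frac ma\Bigr\rfloor,\ \ n+(a-1)\Bigl\lfloor\frac{n-1}b\Bigr\rfloor\Bigr\}.
\]
Then there is a list $\Pi$ for which the hypotheses of Theorem~\ref{th:unique} hold generically with $d=2$.
\item[(B)] Suppose that $p=3$ and $n<r\leq\min\{3m/2,\ (5n-2)/4\}$. Then they hold generically with $a=b=2$, $\Pi=(\id)$ and $d=n$.
\end{itemize}
\end{theorem}

Theorem~\ref{th:main} follows by taking $m=n$, with $a=b=k$ in (A), and applying Theorems~\ref{th:unique}, \ref{th:algo} and~\ref{th:random}.

Hypothesis 1 is clearly generic. For the other two we first remove the $u_i$ from the problem. Let
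\[
\widehat T=\sum_{i=1}^re_i\otimes v_i\otimes w_i\in K^r\otimes K^n\otimes K^p .
\]
The Koszul flattenings of $\widehat T$ are the maps $H_\pi$ of~\eqref{eq:factor}.

\begin{lemma}\label{lem:reduce}
Let $r\leq m+(b-1)\lfloor m/a\rfloor$, let $d\geq1$, and let $\Pi$ consist of surjective maps. If $\widehat T$ satisfies hypotheses 2 and 3 for one choice of the $v_i,w_i$, then $T$ satisfies them generically.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:open}, $\widehat T$ satisfies them for generic $v_i,w_i$. Since each $\pi\in\Pi$ is surjective, Lemma~\ref{lem:direct} with $(N,c,t)=(m,a,q)$ shows that $G_\pi$ is injective for generic $u_i,w_i$. Then $F_\pi$ and $H_\pi$ have the same rank and the same kernel, so $T$ and $\widehat T$ have the same spaces $L$ and $L_d$.
\end{proof}

\subsection{Tensors with four slices or more}

\begin{proposition}\label{prop:moving}
Let $p>q$ and $r\leq n+(a-1)\lfloor(n-1)/b\rfloor$. There are $r$ pairs $(v_i,w_i)$ and a list $\Pi$ of surjective maps such that $\rk H_\pi=r\rho$ for all $\pi\in\Pi$, and the space $L$ of $\widehat T$ is spanned by the $v_i\otimes w_i$.
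\end{proposition}

\begin{proof}
It suffices to treat the largest value of $r$. Indeed, suppose that we delete the last pair from a valid example. Each $H_\pi$ remains surjective onto the middle space in~\eqref{eq:factor}. Its kernel grows, so $L$ can only shrink, and $L$ still contains the first $r-1$ matrices $v_i\otimes w_i$. Since the original $H_\pi$ was surjective, the new kernel contains a $Y$ with $\pi w_r\wedge Yv_r\neq0$. Thus $L$ no longer contains $v_r\otimes w_r$, and it is spanned by the remaining matrices.

\medskip\noindent\emph{The example.} Let $h=\lfloor(n-1)/b\rfloor$ and $n_0=n-bh\geq1$, so that $r=n_0+qh$. Write
\[
K^n=V_0\oplus V_1\oplus\dots\oplus V_h ,
\]
where $V_0$ has a basis $f_1,\dots,f_{n_0}$ and the other summands are copies of $K^b$. Fix distinct $t_1,\dots,t_q\in K$ and let $g_{\beta l}=(1,t_l,\dots,t_l^{b-1})\in V_\beta$. Any $b$ of these $q$ vectors form a basis of $V_\beta$. Our $r$ pairs are
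\[
(f_j,\ z)\quad(j\in[n_0]),\qquad\qquad(g_{\beta l}+t_l^bf_1,\ w_{\beta l})\quad(\beta\in[h],\ l\in[q]).
\]
We choose $z\neq0$ and the $w_{\beta l}$ in $K^p$ so that, for every $\beta$,
\begin{quote}
$(*)$ the span of $w_{\beta1},\dots,w_{\beta q}$ has dimension $q$, and contains neither $z$ nor any difference $w_{\gamma l}-w_{\gamma l'}$ with $\gamma\neq\beta$ and $l\neq l'$.
\end{quote}
A generic choice has this property because $p>q$.

Put $\Delta_\beta(\pi)=\det(\pi w_{\beta1},\dots,\pi w_{\beta q})$. Call $\pi$ \emph{good} if it is surjective, $\pi z\neq0$, and no $\Delta_\beta(\pi)$ vanishes. The good maps form a nonempty Zariski open set.

\medskip\noindent\emph{The kernel for a good $\pi$.} Fix $\beta$ and write $\omega_l=\pi w_{\beta l}$. These vectors form a basis of $K^q$. The restriction of $Y$ to $V_\beta$ can be written as $g\mapsto\sum_{|S|=a-1}\nu_S(g)\,\omega_S$ with linear forms $\nu_S$, and then
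\[
\omega_l\wedge Yg_{\beta l}=\sum_{S\not\ni l}\nu_S(g_{\beta l})\,\omega_l\wedge\omega_S .
\]
For each $S$, the $b$ vectors $g_{\beta l}$ with $l\notin S$ form a basis of $V_\beta$. So the values $\omega_l\wedge Yg_{\beta l}\in\omega_l\wedge\Lambda^{a-1}$ can be prescribed freely, and they determine $Y$ on $V_\beta$. Choosing $Y$ first on $V_0$ and then on each $V_\beta$, we see that $H_\pi$ has rank $r\rho$.

We also see that any map $Y$ on $V_0$ with $\pi z\wedge Yf_j=0$ for all $j$ extends uniquely to an element of $\ker H_\pi$. Explicitly, let $\lambda_S$ be the linear form on $V_\beta$ with $\lambda_S(g_{\beta l})=-t_l^b$ for all $l\notin S$. If $Yf_1=\sum_Sy_S\,\omega_S$, the extension is
\begin{equation}\label{eq:extension}
Yg=\sum_Sy_S\,\lambda_S(g)\,\omega_S\qquad(g\in V_\beta).
\end{equation}
The forms $\lambda_S$ do not depend on $\pi$. Moreover $Yf_1\wedge\omega_{[q]\setminus S}=\pm y_S\Delta_\beta\,e_{[q]}$. Hence, if $Yf_1$ is a polynomial function of $\pi$, so is the restriction of $\Delta_\beta Y$ to $V_\beta$.

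\medskip\noindent\emph{Isolating one block.} Suppose that $X\in K^n\otimes K^p$ is annihilated by $\pi\wedge Y$ for all good $\pi$ and all $Y\in\ker H_\pi$. We will show that $X$ lies in the span of the $v_i\otimes w_i$. This proves the proposition, because finitely many good maps already impose all of these linear conditions.

Write $X=X_0+\dots+X_h$ with $X_\gamma\in V_\gamma\otimes K^p$. Fix $\beta\geq1$ and keep the notation $\omega_l$ and $\lambda_S$ for this block. For a linear form $\nu$ on $V_\beta$, write $\nu X_\beta$ for the vector $(\nu\otimes\id)(X_\beta)\in K^p$. Fix a set $J\subseteq[q]$ of size $a$, and split it as $J=R\cup\{l,l'\}$ with $|R|=a-2$.

Let $Y\in\ker H_\pi$ be given by $Yf_1=\pi z\wedge\omega_R$ and $Yf_j=0$ for $j>1$. Let $D_k(\pi)$ be the determinant obtained from $\Delta_\beta(\pi)$ by replacing $\omega_k$ with $\pi z$. Cramer's rule gives $\Delta_\beta\,\pi z=\sum_kD_k\omega_k$, so by~\eqref{eq:extension}
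\begin{equation}\label{eq:residue}
\Delta_\beta\cdot(\pi\wedge Y)(X_\beta)=\sum_{k\notin R}D_k\ \pi(\lambda_{R\cup\{k\}}X_\beta)\wedge\omega_k\wedge\omega_R .
\end{equation}
Multiply the equation $\sum_{\gamma=0}^h(\pi\wedge Y)(X_\gamma)=0$ by $\Delta_1\cdots\Delta_h$. Every term becomes a polynomial in $\pi$, and the terms with $\gamma\neq\beta$ are divisible by $\Delta_\beta$. The resulting polynomial identity holds for good $\pi$, hence for all $\pi$.

Restrict it to the linear space
\[
\mathcal Z=\{\pi:\ \pi w_{\beta l}=\pi w_{\beta l'}\}.
\]
On $\mathcal Z$ we have $\Delta_\beta=0$, $D_{l'}=-D_l$, and $D_k=0$ for $k\neq l,l'$. Setting $\mu_J=\lambda_{R\cup\{l\}}-\lambda_{R\cup\{l'\}}$, we obtain from~\eqref{eq:residue}
\[
\Bigl(D_l\prod_{\gamma\in[h]\setminus\{\beta\}}\Delta_\gamma\Bigr)\ \pi(\mu_JX_\beta)\wedge\omega_l\wedge\omega_R=0\qquad\text{for all }\pi\in\mathcal Z .
\]
Each scalar factor is the determinant of the images of $q$ vectors which, by $(*)$, are linearly independent modulo $w_{\beta l}-w_{\beta l'}$. So each is a nonzero polynomial on $\mathcal Z$, and the wedge product must vanish identically on $\mathcal Z$. As $a\leq q$, the $a$ vectors $\mu_JX_\beta$ and $w_{\beta k}$ ($k\in R\cup\{l\}$) are therefore dependent modulo $w_{\beta l}-w_{\beta l'}$. In other words,
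\begin{equation}\label{eq:block}
\mu_JX_\beta\in\langle w_{\beta k}:k\in J\rangle .
\end{equation}

\medskip\noindent\emph{Solving the equations of a block.} The form $\mu_J$ vanishes on the $b-1$ vectors $g_{\beta k}$ with $k\notin J$. It is not zero: otherwise a polynomial of degree less than $b$ would agree with $-t^b$ at the $b+1$ points $t_k$ with $k\notin R$. Hence $\ker\mu_J=\langle g_{\beta k}:k\notin J\rangle$.

Complete $w_{\beta1},\dots,w_{\beta q}$ to a basis $w_{\beta1},\dots,w_{\beta p}$ of $K^p$, and write $X_\beta=\sum_{k=1}^p\xi_k\otimes w_{\beta k}$. Let $I\subseteq[q]$ be any set of size $b-1$. Applying~\eqref{eq:block} to $J=[q]\setminus I$ gives
\[
\xi_k\in\langle g_{\beta j}:j\in I\rangle\qquad\text{whenever }k\in I\text{ or }k>q .
\]
Let $B\subseteq[q]$ have size $b$, so that it indexes a basis of $V_\beta$. If $k>q$, intersecting over all $I\subset B$ gives $\xi_k=0$. If $k\leq q$, choose $B\ni k$ and intersect over the $I\subset B$ that contain $k$. This gives $\xi_k\in\langle g_{\beta k}\rangle$. Thus $X_\beta$ is a linear combination of the $g_{\beta k}\otimes w_{\beta k}$.

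For each $\beta$, subtract from $X$ the corresponding combination of the matrices $(g_{\beta k}+t_k^bf_1)\otimes w_{\beta k}$. This preserves the assumption on $X$ and reduces us to the case $X=\sum_jf_j\otimes z_j$. Fix $j$, and take $Yf_j=\pi z\wedge\eta$ with $\eta\in\Lambda^{a-2}$, and $Yf_{j'}=0$ for $j'\neq j$. We get $\pi z_j\wedge\pi z\wedge\eta=0$ for all $\eta$ and all good $\pi$, hence for all $\pi$. So $z_j$ is a multiple of $z$, and $X$ lies in the span of the $f_j\otimes z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}(A)]
Take $\Pi$ from Proposition~\ref{prop:moving} and apply Lemma~\ref{lem:reduce} with $d=1$. Generically, hypothesis 2 holds and the $v_i\otimes w_i$ form a basis of $L$.

An element of $L\otimes K^p$ then has the form $\sum_iv_i\otimes w_i\otimes z_i$. It is symmetric in its last two indices if and only if $\sum_iv_i\otimes(w_i\wedge z_i)=0$. Since $b\geq2$ and $a\leq p-2$, we have $r\leq n+(p-2)\lfloor n/2\rfloor$. By Lemma~\ref{lem:direct} with $(N,c,t)=(n,2,p)$, the symmetry condition generically forces $z_i\in\langle w_i\rangle$ for all $i$. Hence $\dim L_2=r$.
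\end{proof}

\subsection{Tensors with three slices}

We now prove part (B), so $a=b=2$, $p=q=3$, $\rho=2$ and $\pi=\id$. Put $s=r-n\geq1$. The assumption $4r\leq5n-2$ means that
\[
r\geq5s+2,\qquad\text{or equivalently}\qquad n\geq4s+2 .
\]
We will specify the $v_i$ through their linear relations. By a \emph{form of type $(1,2)$} we mean a polynomial in $(y,\xi)\in K^s\times K^3$ that is homogeneous of degree 1 in $y$ and of degree 2 in $\xi$. Let $c=\max(s-2,0)$ and
\[
J_j(y,\xi)=y_j\,\xi_1^2+y_{j+1}\,\xi_2^2+y_{j+2}\,\xi_3^2\qquad(1\leq j\leq c).
\]

\begin{lemma}\label{lem:points}
There are $r$ points $(g_i,w_i)\in K^s\times(K^3\setminus\{0\})$ such that:
\begin{itemize}
\item[(i)] every form of type $(1,2)$ that vanishes at all of them is a linear combination of $J_1,\dots,J_c$;
\item[(ii)] no nonzero bilinear form on $K^s\times K^3$ vanishes at all of them.
\end{itemize}
\end{lemma}

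\begin{proof}
Let $Z$ be the set of common zeros of the $J_j$ in $K^s\times(K^3\setminus\{0\})$, and let $f$ be a form of type $(1,2)$ that vanishes on $Z$. Use $J_1,\dots,J_c$ to eliminate $y_1,\dots,y_c$ in turn. This gives $f=\sum_j\mu_jJ_j+f'$, where the $\mu_j\in K[\xi,1/\xi_1]$ are homogeneous of degree 0 and $f'$ is a linear form in $y_{c+1},\dots,y_s$ over the same ring. Any $\xi$ with $\xi_1\neq0$ and any values of $y_{c+1},\dots,y_s$ extend to a point of $Z$, so $f'=0$.

Eliminating from the other end gives a similar expression with coefficients in $K[\xi,1/\xi_3]$. The $J_j$ are linearly independent over $K(\xi)$, so the two expressions agree. The $\mu_j$ are thus polynomials of degree 0, that is, constants.

The forms of type $(1,2)$ make up a space of dimension $6s$, and we have shown that vanishing on $Z$ defines a subspace of dimension $c$. Hence $6s-c$ suitable points of $Z$ already give (i). Since $6s-c\leq5s+2\leq r$, we can add arbitrary points to reach $r$.

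For (ii), let $\varphi$ be a bilinear form vanishing at the points. By (i), the forms $\xi_1\varphi$ and $\xi_2\varphi$ contain no product $\xi_k\xi_l$ with $k\neq l$. This forces $\varphi=0$.
\end{proof}

By (ii), the $g_i$ span $K^s$. The vectors $(\nu(g_i))_{i\leq r}$, with $\nu$ a linear form on $K^s$, therefore form a subspace of $K^r$ of dimension $s$. Identify the quotient with $K^n$ and let $v_i$ be the image of $e_i$. The $v_i$ span $K^n$, and their linear relations are exactly
\begin{equation}\label{eq:gale}
\sum_{i=1}^r\nu(g_i)\,v_i=0 .
\end{equation}
Part (B) follows from Lemma~\ref{lem:reduce} and the next proposition.

\begin{proposition}\label{prop:three}
For these pairs $(v_i,w_i)$, the tensor $\widehat T$ satisfies hypotheses 2 and 3 with $d=n$.
\end{proposition}

\begin{proof}
A map $Y:K^n\to K^3$ lies in $\ker H_{\id}$ if and only if $Yv_i=\tau_iw_i$ for some scalars $\tau_i$. The vector $\tau\in K^r$ and the map $Y$ determine each other. By~\eqref{eq:gale}, the vectors $\tau$ that occur are those with
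\begin{equation}\label{eq:tau}
\sum_{i=1}^r\tau_i\,g_i\otimes w_i=0 .
\end{equation}
By Lemma~\ref{lem:points}(ii) they form a space of dimension $r-3s=3n-2r$. Thus $\rk H_{\id}=2r$, which is hypothesis 2.

Let $X\in L_d$. By Lemma~\ref{lem:eval}, it remains to show that $X$ is a linear combination of the $E_i^d$. Write $X(P)=\sum_iX_i(P)\,v_i$ for some linear forms $X_i$ on $\PP_d$.

\medskip\noindent\emph{Translating the equations.} For $\xi,\eta\in K^3$, let $[\xi,\eta]\in\PP_1$ be the linear form $\det(x,\xi,\eta)$. Let $P\in\PP_{d-1}$ and let $Y$ correspond to $\tau$. Wedging the equation $(\id\wedge Y)(X_P)=0$ with $\eta$ gives
\[
\sum_i\tau_i\,X_i([w_i,\eta]P)=0 .
\]
A vector of $K^r$ orthogonal to all solutions of~\eqref{eq:tau} is the list of values of a bilinear form at the points $(g_i,w_i)$. This form is unique by Lemma~\ref{lem:points}(ii). Hence there is a multilinear form $\Phi$ on $K^s\times K^3\times K^3\times\PP_{d-1}$ with
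\begin{equation}\label{eq:Phi}
\Phi(g_i,w_i,\eta,P)=X_i([w_i,\eta]P)\qquad\text{for all }i,\eta,P .
\end{equation}
We have $\sum_kx_k[w_i,e_k]=\det(x,w_i,x)=0$. Together with~\eqref{eq:Phi} and Lemma~\ref{lem:points}(ii), this gives
\begin{equation}\label{eq:syzygy}
\sum_{k=1}^3\Phi(y,\xi,e_k,x_kQ)=0\qquad\text{for all }y,\xi\text{ and all }Q\in\PP_{d-2}.
\end{equation}
We also have $[w_i,w_i]=0$. By~\eqref{eq:Phi} and Lemma~\ref{lem:points}(i), there are linear forms $\phi_j$ on $\PP_{d-1}$ such that
\begin{equation}\label{eq:sym}
\Phi(y,\xi,\xi,P)=\sum_{j=1}^c\phi_j(P)\,J_j(y,\xi).
\end{equation}
Set $\phi_j=0$ for all integers $j$ outside $[c]$.

\medskip\noindent\emph{The forms $\phi_j$ vanish.} Let $R\in\PP_{d-3}$. Take $\xi=e_l$ and $Q=x_lR$ in~\eqref{eq:syzygy}, and sum over $l$:
\[
\sum_{k,l}\Phi(y,e_l,e_k,x_kx_lR)=0 .
\]
The terms with $k\neq l$ cancel in pairs, because no product $\xi_k\xi_l$ with $k\neq l$ appears in~\eqref{eq:sym}. The diagonal terms are given by~\eqref{eq:sym}. Extracting the coefficient of $y_j$, we get
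\begin{equation}\label{eq:rec}
\phi_j(x_1^2R)+\phi_{j-1}(x_2^2R)+\phi_{j-2}(x_3^2R)=0 .
\end{equation}
This also holds, trivially, for $j\notin[s]$.

Increasing induction on $j$ in~\eqref{eq:rec} shows that $\phi_j$ vanishes on the multiples of $x_1^{2j}$, for $j\in[c]$. Decreasing induction shows that it vanishes on the multiples of $x_3^{2(c+1-j)}$. Since $d-1\geq4c$, every monomial of degree $d-1$ in which $x_2$ has exponent at most 1 is divisible by $x_1^{2c}$ or by $x_3^{2c}$. So all the $\phi_j$ vanish on such monomials. Finally, \eqref{eq:rec} expresses the value of any $\phi_j$ on a multiple of $x_2^2$ through values on monomials with a smaller exponent of $x_2$. By induction on this exponent, all the $\phi_j$ are zero.

\medskip\noindent\emph{Conclusion.} By~\eqref{eq:sym}, $\Phi$ is alternating in $(\xi,\eta)$. The map $\xi\wedge\eta\mapsto[\xi,\eta]$ is an isomorphism from $\Lambda^2$ to $\PP_1$, so
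\[
\Phi(y,\xi,\eta,P)=\Theta(y,[\xi,\eta],P)
\]
for some trilinear form $\Theta$. For $\xi=e_1,e_2,e_3$, equation~\eqref{eq:syzygy} now says that $\Theta(y,x_k,x_lQ)=\Theta(y,x_l,x_kQ)$ for all $k\neq l$. So for a monomial $P$, the value $\Theta(y,x_k,P)$ depends only on $y$ and the product $x_kP$. Hence $\Theta(y,\ell,P)=\Theta'(y,\ell P)$ for a bilinear form $\Theta'$ on $K^s\times\PP_d$.

Replace each $X_i$ by $X_i-\Theta'(g_i,\cdot)$. By~\eqref{eq:gale} this does not change $X$. By~\eqref{eq:Phi}, the new $X_i$ vanishes on all products $[w_i,\eta]P$. These products span the hyperplane of $\PP_d$ formed by the polynomials that vanish at $w_i$. Therefore $X_i$ is a multiple of evaluation at $w_i$, and $X$ is a linear combination of the $E_i^d$.
\end{proof}

\section{Limits of the method and open problems}\label{sec:limits}

For $p=3$ and for even $p$, Theorem~\ref{th:main} leaves almost no room for a better analysis of the same criterion.

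\begin{proposition}
Let $K$ be infinite and $m=n$.
\begin{itemize}
\item[(i)] If $p$ is even and $q\leq p$, hypothesis 2 implies $r\leq(2-2/p)n$.
\item[(ii)] If $p=3$, $a=b=2$ and $\Pi=(\id)$, the hypotheses of Theorem~\ref{th:unique} imply $r\leq5n/4$, whatever the value of $d$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The matrix of $F_\pi$ has $n\rho q/a$ rows and $n\rho q/b$ columns. So $r\leq nq/k$, where $k=\max(a,b)$. If $k\leq p/2$, then $q/k\leq2-1/k\leq2-2/p$. Otherwise $q/k\leq2p/(p+2)\leq2-2/p$.

(ii) If $r>5n/4$, then $\dim\ker F_{\id}=3n-2r<n/2$. For a fixed $w\neq0$, each equation $w\wedge Yv=0$ imposes at most two linear conditions on $v$. So for every $w\neq0$ the space $L$ contains a nonzero matrix $v\otimes w$. This contradicts the claim proved in Section~\ref{sec:proof}.
\end{proof}

For even $p$, we can thus decompose generic tensors up to within $p/2-1$ of the largest rank that these flattenings can certify. For $p=3$, they certify the rank up to $3n/2$, and we do not know how to compute the decomposition between $5n/4$ and $3n/2$. For odd $p\geq5$ our bound is the one for $p-1$ slices, while the rank can be certified up to about $(2-2/(p+1))n$. The main open problem is whether generic tensors of format $n\times n\times n$ and rank $(2+\epsilon)n$ can be decomposed in polynomial time for some $\epsilon>0$.

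\begin{thebibliography}{99}\small

\bibitem{harshman} R.~Harshman. Foundations of the PARAFAC procedure: models and conditions for an ``explanatory'' multimodal factor analysis. \emph{UCLA Working Papers in Phonetics} 16, 1970.

\bibitem{HOOS} J.~Hauenstein, L.~Oeding, G.~Ottaviani and A.~Sommese. Homotopy techniques for tensor decomposition and perfect identifiability. \emph{J. Reine Angew. Math.} 753, 2019. arXiv:1501.00090.

\bibitem{JLV} N.~Johnston, B.~Lovitz and A.~Vijayaraghavan. Computing linear sections of varieties: quantum entanglement, tensor decompositions and beyond. \emph{FOCS} 2023.

\bibitem{koiran} P.~Koiran. An efficient uniqueness theorem for overcomplete tensor decomposition. \emph{SODA} 2025. Updated version: arXiv:2404.07801.

\bibitem{KMW} P.~Kothari, A.~Moitra and A.~Wein. Overcomplete tensor decomposition via Koszul--Young flattenings. \emph{FOCS} 2025. arXiv:2411.14344.

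\bibitem{kruskal} J.~Kruskal. Three-way arrays: rank and uniqueness of trilinear decompositions, with application to arithmetic complexity and statistics. \emph{Linear Algebra Appl.} 18, 1977.

\bibitem{LO} J.~M.~Landsberg and G.~Ottaviani. Equations for secant varieties of Veronese and other varieties. \emph{Ann. Mat. Pura Appl.} 192, 2013; and New lower bounds for the border rank of matrix multiplication. \emph{Theory of Computing} 11, 2015.

\bibitem{LRA} S.~Leurgans, R.~Ross and R.~Abel. A decomposition for three-way arrays. \emph{SIAM J. Matrix Anal. Appl.} 14, 1993.

\bibitem{lovitz} B.~Lovitz. Explicit tensors beyond the linear flattening barrier. arXiv:2610.08504, 2026.

\bibitem{OO} L.~Oeding and G.~Ottaviani. Eigenvectors of tensors and algorithms for Waring decomposition. \emph{J. Symbolic Comput.} 54, 2013.

\bibitem{persu} E.-M.~Persu. \emph{Tensors, sparse problems and conditional hardness}. PhD thesis, MIT, 2018.

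\bibitem{schwartz} J.~Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \emph{J. ACM} 27, 1980.

\bibitem{sivan} S.~Sivan. Polynomial-time tensor decomposition under the Kruskal condition and the Lovitz--Petrov generalization. arXiv:2609.13693, 2026.

\bibitem{strassen} V.~Strassen. Rank and optimal computation of generic tensors. \emph{Linear Algebra Appl.} 52/53, 1983.

\bibitem{TV} S.~Telen and N.~Vannieuwenhoven. A normal form algorithm for tensor rank decomposition. \emph{ACM Trans. Math. Software} 48, 2022.

\bibitem{zippel} R.~Zippel. Probabilistic algorithms for sparse polynomials. \emph{EUROSAM} 1979.

\end{thebibliography}

\end{document}
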